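\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\mf{{\mathbb{F}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\End{{\mathrm{End}}}
\def\rank{{\mathrm{rank}}}

\begin{document}
\title{Helly dimension of algebraic groups up to a linear error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that in characteristic zero the Helly dimension of a closed subgroup $G$ of $\GL_n$ differs by $O(n)$ from the largest dimension of a vector group occurring as a subquotient of $G$. In particular, it is $O(n)$ if $G$ is finite, and $\frac14\dim(G)+O(\rank(G))$ if $G$ is connected reductive. Two questions of Domokos and Szab\'o on actions of reductive groups on product varieties are also answered in characteristic zero, with linear bounds.
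\end{abstract}

\section{Introduction}\label{sec:intro}

An inconsistent system of linear equations in $d$ unknowns contains an inconsistent subsystem of at most $d+1$ equations. Domokos and Szab\'o \cite{ds} discovered that a similar statement holds for cosets in any linear algebraic group $G$ over an algebraically closed field $k$ of characteristic zero. (This assumption on $k$ is in force throughout.) Their {\it Helly dimension} $\kappa(G)$, which for finite groups goes back to \cite{d:sep}, is the least positive integer $d$ such that finitely many closed cosets in $G$ have a common element whenever any $d$ of them do. By Theorem 3.1 in \cite{ds}, for a closed subgroup $G$ of $\GL_n(k)$ one has
\begin{equation}\label{eq:old}
\kappa(G)\leq \dim(G)+(n+1)(1+\log_2 J(n)),
\end{equation}
where $J(n)$ is the constant in Jordan's Theorem. Since $J(n)=(n+1)!$ for $n\geq 71$ (see \cite{collins1}), the right hand side has order of magnitude $n^2\log n$ for every $G$, even a finite one.

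Here we improve both summands of (\ref{eq:old}), and obtain an estimate with a matching lower bound. The first summand is replaced by the following number.

\begin{definition}\label{def:nu}
Let $\nu(G)$ be the maximum of $\dim(U/[U,U])$, where $U$ ranges over the closed unipotent subgroups of $G$.
\end{definition}

Our main result (Theorem~\ref{thm:main}) says that with an absolute constant $C$ we have
\[\nu(G)+1\leq\kappa(G)\leq\nu(G)+Cn.\]
So up to a linear error, systems of linear equations account for the whole of the Helly dimension. The order of the error term is best possible: the group of diagonal matrices with entries $\pm1$ has $\nu=0$ and $\kappa=n+1$ (Corollary 2.3 in \cite{ds}). In Section~\ref{sec:reductive} we deduce that $\kappa(G)=\frac14\dim(G)+O(\rank(G))$ for connected reductive $G$, and that $\kappa(\GL_n)-n^2/4$ grows exactly linearly in $n$.

Most of the work goes into finite groups (Theorem~\ref{thm:finite}). In \cite{ds} the Helly dimensions of an abelian normal subgroup and of the factor group are multiplied, and each of them can be of order $n$. To avoid this product, we translate the problem into one about affine actions on the reductions of a character modulo various primes. The necessary estimate on these reductions is proved in Section~\ref{sec:characters}, and it depends on the classification of finite simple groups.

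Section~\ref{sec:closed} deals with the numbers $\delta(G)$ and $\sigma(G)$ of \cite{ds}, which count the factors of a product variety needed to detect a closed orbit and to separate two points by invariants, respectively. Questions 5.4 and 5.11 in \cite{ds} ask if they are finite for reductive $G$. We show $\delta(G)\leq4\,\rank(G)$ and $\sigma(G)=O(n)$ in characteristic zero (Theorems~\ref{thm:delta} and \ref{thm:sigma}). Compact Lie groups are treated in Section~\ref{sec:lie}.

We know of no earlier improvement of (\ref{eq:old}) for general $G$; diagonalizable groups are discussed in \cite{d:monomials}. Cohen and Vigdorovich \cite{cv} bound the size of irredundant Zariski generating sets of connected reductive groups. This does not bound $\kappa$, because the latter involves all closed subgroups, and already finite cyclic groups have arbitrarily large irredundant generating sets. The Helly number studied in \cite{tsv} concerns parabolic subgroups with a common maximal torus, and is a different invariant.

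All constants implied by the notation $O(\cdot)$ are absolute. We have not tried to make them small, so no numerical gain over (\ref{eq:old}) is claimed for small $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Characters of finite groups}\label{sec:characters}

Groups in this section are finite. Write $\lambda(G)$ for the maximal number of strict inclusions in a chain of subgroups of $G$. We have $\lambda(G)\leq\log_2|G|$. If $N$ is normal in $G$, then at each strict inclusion either the intersection with $N$ or the image in $G/N$ changes, so $\lambda(G)\leq\lambda(N)+\lambda(G/N)$. Moreover, $\lambda(S_m)\leq 3m/2$ by \cite{cst}.

Besides the list of simple groups and the fact that they are generated by two elements, we shall use the following results.

\begin{itemize}
\item[(Q1)] Suppose that the quasisimple group $Q$ has a non-trivial irreducible representation of degree $d$ over an algebraically closed field of characteristic $p\geq0$. If $Q/Z(Q)\cong A_m$ with $m\geq9$, then $d\geq m-2$ (Proposition 5.3.7 in \cite{kl}). If $Q/Z(Q)$ is of Lie type in characteristic different from $p$, then $\log|Q/Z(Q)|=O(d)$, by the bounds in \cite{ls}.
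\item[(Q2)] If $m\geq5$ and $f$ is the largest prime with $f\leq m-2$, then $\dim H^1(A_m,M)\leq\dim(M)/(f-1)$ for any finite dimensional $A_m$-module $M$ over a field (see \cite{gk}, or Theorem 6.1 in \cite{gkkl}).
\item[(Q3)] Let $\theta$ be a non-trivial irreducible complex character of a quasisimple classical group over $\mf_q$. If all eigenspaces of the element $g$ on the natural module (over $\overline{\mf}_q$) have codimension at least $a$, then $|\theta(g)|\leq q^{-\sqrt a/481}\theta(1)$ (Theorem 1.2.1 in \cite{lst}).
\end{itemize}

The first lemma is a variant of Jordan's Theorem. Its proof follows the usual analysis of primitive linear groups, cf. \cite{collins2}.

\begin{lemma}\label{lemma:jordan}
A finite subgroup $G$ of $\GL_n(\mc)$ has an abelian normal subgroup $A$ with $\lambda(G/A)=O(n)$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is irreducible and primitive, with centre $Z$. Normal subgroups of $G$ act homogeneously, so abelian normal subgroups lie in $Z$. The generalized Fitting subgroup of $G$ is a central product $ZN_1\cdots N_t$, where the $N_i$ are the components and the non-central subgroups $O_q(G)$. As this product acts homogeneously, $N_i$ acts by a multiple of a faithful irreducible representation of some degree $d_i\geq2$, and $\sum d_i\leq\prod d_i\leq n$. In particular, $Z(N_i)\leq Z$. The group $G$ permutes the $N_i$, and the centralizer of their product is $Z$. Hence
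\[\lambda(G/Z)\leq\lambda(S_t)+\sum_i\lambda(\Gamma_i),\]
where $\Gamma_i$ is the group of automorphisms of $N_i$ fixing $Z(N_i)$ pointwise.

We claim that $\lambda(\Gamma_i)=O(d_i)$. If $N_i$ is a $q$-group, then it has class two, since otherwise the last non-central term of its lower central series is an abelian normal subgroup of $G$. Thus $N_i/Z(N_i)$ is abelian of order $d_i^2$, and $Z(N_i)$ is cyclic. It follows that $|\Gamma_i|\leq d_i^2|\mathrm{Aut}(N_i/Z(N_i))|$, so $\log|\Gamma_i|=O(\log^2d_i)$. If $N_i$ is quasisimple, then $\Gamma_i$ embeds into the automorphism group of $N_i/Z(N_i)$, which has order at most $|N_i/Z(N_i)|^2$ and equals $S_m$ in the case of $A_m$, $m\geq9$. The claim now follows from (Q1). So $\lambda(G/Z)=O(n)$.

In general, $\mc^n$ is a direct sum of subspaces $V_1,\ldots,V_b$ permuted by $G$, such that the stabilizer of $V_j$ induces a primitive irreducible group $G_j$ on $V_j$. Let $A$ consist of the elements acting on each $V_j$ as a scalar. Then $\lambda(G/A)\leq\lambda(S_b)+\sum_j\lambda(G_j/Z(G_j))=O(n)$.
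\end{proof}

For each prime $p$, fix a maximal ideal over $p$ in the ring of algebraic integers. A complex character $\chi$ then has a reduction modulo $p$: this is a module over $\overline{\mf}_p$ with well defined composition factors. Denote their number, counted with multiplicities, by $\ell_p(\chi)$.

\begin{lemma}\label{lemma:quasisimple}
If $\theta$ is a non-trivial irreducible character of a quasisimple group $Q$, then $\sum_{p\mid |Q|}\ell_p(\theta)=O(\theta(1))$.
\end{lemma}

\begin{proof}
Since $\ell_p(\theta)\leq\theta(1)$, we may disregard finitely many groups, and for each group a bounded number of primes. So $Q/Z(Q)$ is $A_m$ with $m\geq9$, or it is of Lie type, and then we disregard the defining characteristic. Let $\omega$ be the number of primes dividing $|Q|$; these are the primes dividing $|Q/Z(Q)|$. By (Q1) we have $\omega=O(\theta(1))$, and $\omega=O(d)$ whenever $d$ is the dimension of a non-trivial composition factor under consideration. Hence the non-trivial factors contribute $O(\theta(1))$ to the sum. It remains to estimate $\sum_pt_p$, where $t_p$ is the number of trivial factors modulo $p$.

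If a central element acts as a root of unity $\zeta\neq1$, then $t_p=0$ unless the order of $\zeta$ is a power of $p$, and we are done. So assume that $Q$ is simple, and let $V$ afford $\theta$.

{\it Case 1: $Q=A_m$.} Take a $Q$-stable lattice $X$ in $V$ over a discrete valuation ring defining the reduction, and let $I$ be the augmentation ideal of the group ring. As $Q$ is perfect, $I^2=I$. Replacing $X$ by $IX$ we achieve $IX=X$, so the dual $M$ of the reduction of $X$ has $H^0(Q,M)=0$. By the long exact sequence, the value of $\dim H^0-\dim H^1$ on $M$ is at least the sum of its values on the composition factors. Its value on the trivial module is $1$, so (Q2) gives $0\geq t_p-\theta(1)/(f-1)$. Finally, $\omega\leq m=O(f-1)$ by Bertrand's postulate.

In the other two cases we use that $t_p\leq\dim V^Y$ for any subgroup $Y$ of order prime to $p$.

{\it Case 2: $Q$ is of exceptional type, or classical with natural module of dimension less than $10$.} Let $B$ be a Borel subgroup with unipotent radical $Y$. If $V^Y\neq0$, then $V$ embeds into a module induced from a linear character of $B$, because $B/Y$ is abelian. So $\dim V^Y\leq|Y\backslash Q/B|$. By the Bruhat decomposition this is the order of the Weyl group, which is bounded. Thus $\sum t_p=O(\omega)=O(\theta(1))$.

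{\it Case 3: $Q$ is classical over $\mf_q$, with natural module of dimension $e\geq10$.} Lift $\theta$ to the corresponding quasisimple matrix group, and set $a=\lfloor(e-2)/4\rfloor$. This group contains a copy of $\SL_{2a}(q)$ acting naturally on a $2a$-dimensional subspace (totally singular, if there is a form). In it consider the subgroup $Y$ of the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, where $x$ runs over a subfield of order $q^a$ in the ring of $a\times a$ matrices. Each $1\neq y\in Y$ is unipotent with $\rank(y-1)\geq a$. Averaging $\theta$ over $Y$, we get from (Q3) and $|Q|\leq q^{e^2}$ that
\[\sum_pt_p\leq(4a+5)^2\log_2(q)\,\bigl(q^{-a}+q^{-\sqrt a/481}\bigr)\,\theta(1).\]
The coefficient of $\theta(1)$ is bounded for $a\geq1$, $q\geq2$.
\end{proof}

\begin{proposition}\label{prop:reductions}
For an irreducible character $\chi$ of a finite group $G$, let $b(\chi)$ be the sum of $\ell_p(\chi)$ over the primes $p$ with $\ell_p(\chi)\geq2$. Then $b(\chi)=O(\chi(1))$.
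\end{proposition}

\begin{proof}
We may assume that $\chi$ is faithful and $\chi(1)>1$. Then the generalized Fitting subgroup is not central. So $G$ has a non-central normal subgroup $N$ which is either of prime power order, or the central product of the conjugates of a component. There is an absolute constant $c$ with
\begin{equation}\label{eq:divideN}
\sum_{p\mid|N|}\ell_p(\chi)\leq c\chi(1).
\end{equation}
This is trivial in the first case. In the second, each irreducible constituent of $\chi|_N$ restricts on one of the components to a multiple of a non-trivial irreducible character. Since restriction does not decrease $\ell_p$, Lemma~\ref{lemma:quasisimple} applies.

Let $\theta$ be an irreducible constituent of $\chi|_N$, with inertia group $I$. Then $\chi$ is induced from an irreducible character $\psi$ of $I$ lying over $\theta$. There is a finite central extension $\widetilde I$ of $I$, to which $N$ lifts isomorphically as a normal subgroup, such that $\theta$ extends to a character $\widehat\theta$ of $\widetilde I$, and $\psi=\widehat\theta\chi'$ for an irreducible character $\chi'$ of $\widetilde I/N$ (see Chapter 11 and Corollary 6.17 in \cite{isaacs}). As $N$ does not act by scalars, $[G:I]\theta(1)\geq2$, whence $\chi'(1)\leq\chi(1)/2$.

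Suppose $p\nmid|N|$, so that $\theta$ is an irreducible Brauer character. Multiplication by the reduction of $\widehat\theta$ takes irreducible Brauer characters of $\widetilde I/N$ to irreducible ones, and irreducible Brauer characters of $I$ lying over $\theta$ induce irreducibly to $G$ (Corollary 8.20 and Theorem 8.9 in \cite{navarro}). Therefore $\ell_p(\chi)=\ell_p(\chi')$. Together with (\ref{eq:divideN}) this gives $b(\chi)\leq c\chi(1)+b(\chi')$, and $b(\chi)\leq2c\chi(1)$ follows by induction on the degree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite linear groups}\label{sec:finite}

By an {\it affine action} of a group $E$ on an $E$-module $M$ we mean an action of the form $g*x=gx+z(g)$ with $z(g)\in M$.

\begin{definition}\label{def:config}
A configuration for a finite group $E$ consists of finitely many $E$-modules $M_s$ $(s\in S)$, an affine action of $E$ on $M=\bigoplus_{s\in S}M_s$, and an orbit $\mathcal O$ of this action which meets every summand $M_s$ but does not contain $0$.
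\end{definition}

Note that all $M_s$ are non-zero. An affine action permutes the cosets of any submodule $M'$. Hence
\begin{equation}\label{eq:block}
\mbox{if an orbit meets $M'$, it does so in one orbit of $\{g\in E\mid z(g)\in M'\}$.}
\end{equation}
Consequently, at the cost of replacing $E$ by a subgroup, we can modify a configuration in two ways.

\begin{itemize}
\item[(R1)] We may replace $S$ by any non-empty subset.
\item[(R2)] Given a submodule $N$ of $M_s$, we may replace $M_s$ by one of $N$ and $M_s/N$. Indeed, if $\mathcal O$ meets $N$, apply (\ref{eq:block}) to $N\oplus\bigoplus_{t\neq s}M_t$; otherwise take the image of $\mathcal O$ in $M/N$.
\end{itemize}

\begin{proposition}\label{prop:config}
There is an absolute constant $c$ with the following property. Let $\chi$ be a complex character of $E$, and consider a configuration in which each $M_s$ is a finite dimensional $\overline{\mf}_{p_s}E$-module for some prime $p_s$. Suppose that for each $p$, the multiset of composition factors of $\bigoplus_{p_s=p}M_s$ is contained in that of the reduction of $\chi$ modulo $p$. Then $|S|\leq c\chi(1)$.
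\end{proposition}

\begin{proof}
We use induction on $n=\chi(1)$. The hypothesis is preserved by (R1) and (R2), if we restrict $\chi$ to the subgroup in question. Applying (R2) as long as $\sum\dim(M_s)$ can be decreased, we may assume that all $M_s$ are simple. If now $\chi=\chi_1+\chi_2$ is reducible, then $S$ splits into two parts whose modules satisfy the condition on composition factors for $\chi_1$ and $\chi_2$, respectively. We are then done by (R1) and induction.

So let $\chi$ be irreducible. By Proposition~\ref{prop:reductions} there are $O(n)$ indices $s$ with $\ell_{p_s}(\chi)\geq2$. It suffices to show that the set $S_1$ of the remaining indices has size $O(n)$. For $s\in S_1$, the module $M_s$ is the whole reduction of $\chi$, and $p_t\neq p_s$ for all other $t\in S$.

The kernel $R$ of $\chi$ acts on $M$ by translations. These form a finite $E$-stable subgroup $B$ of $M$ with $\mathcal O+B=\mathcal O$. For $s\in S_1$, the summand $M_s$ is the $p_s$-primary component of $M$, so the projection of $B$ to $M_s$ is $B\cap M_s$. Thus $P=E/R\leq\GL_n(\mc)$ acts affinely on $W_s=M_s/(B\cap M_s)$. Let $P_s$ be the stabilizer of $0\in W_s$. Choose $a_s\in\mathcal O\cap M_s$; then $a_s\notin B$, since $0\notin\mathcal O$. Fix $s_0\in S_1$. For $s\in S_1\setminus\{s_0\}$, an element moving $a_{s_0}$ to $a_s$ maps into $P_t$ for all $t\in S_1\setminus\{s_0,s\}$, but not into $P_s$. Therefore
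\begin{equation}\label{eq:chain}
P>P_{s_1}>P_{s_1}\cap P_{s_2}>\cdots
\end{equation}
is strictly decreasing for any sequence of distinct indices in $S_1\setminus\{s_0\}$.

Take an abelian normal subgroup $A$ of $P$ as in Lemma~\ref{lemma:jordan}, and diagonalize it, with diagonal characters $\alpha_1,\ldots,\alpha_n$. If $A=1$ we are done. Otherwise omit the index $s$ for which $A$ is a $p_s$-group, if there is one. We claim that for each remaining $s$ there is a set $\Lambda_s\subseteq\{1,\ldots,n\}$ with
\begin{equation}\label{eq:kernel}
A\cap P_s=\{a\in A\mid\mbox{the order of $\alpha_i(a)$ is a power of $p_s$ for all }i\in\Lambda_s\}.
\end{equation}
Write $p=p_s$. The $p'$-part $A_{p'}$ of $A$ is a non-trivial normal subgroup of the irreducible group $P$. So the sum of its elements annihilates $\mc^n$, hence also $M_s$ and $W_s$. It follows that the affine action of $A_{p'}$ on $W_s$ has a unique fixed point $w$, the barycentre of any of its orbits. By normality $P$ fixes $w$. Thus $g*0=w-gw$, and $P_s$ is the stabilizer of $w$ for the linear action.

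By Clifford's Theorem, $M_s$ is a direct sum of lines on which $A$ acts by the reductions $\overline\alpha_i$. So as an $\mf_pA$-module it is a direct sum of copies of the fields $\mf_p(\overline\alpha_i(A))$. These are simple modules, so the quotient $W_s$ is such a direct sum as well. A non-zero element of $\mf_p(\overline\alpha_i(A))$ has stabilizer $\ker(\overline\alpha_i)$ in $A$. Looking at the non-zero components of $w$, we obtain (\ref{eq:kernel}).

For a fixed $i$, the conditions in (\ref{eq:kernel}) for two different primes force $\alpha_i(a)=1$, which implies the condition for all further primes. Hence along (\ref{eq:chain}) the intersection with $A$ changes at most $2n$ times. We conclude that $|S_1|-2\leq2n+\lambda(P/A)=O(n)$.
\end{proof}

The following terminology will be used for algebraic and compact groups as well. Let $C_0,\ldots,C_m$ be closed cosets in $G$ with empty intersection, such that every proper subsystem has a common element. To bound $\kappa(G)$ is to bound $m+1$. Pick $g_j\in\bigcap_{i\neq j}C_i$. Translating by $g_0^{-1}$, we achieve that $C_1,\ldots,C_m$ are subgroups, which we denote by $H_1,\ldots,H_m$. We call this a {\it critical system}. Intersecting all its members with the closed subgroup generated by $g_1,\ldots,g_m$, we get a critical system of the same size in that subgroup.

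\begin{theorem}\label{thm:finite}
For a finite subgroup $G$ of $\GL_n(k)$ we have $\kappa(G)=O(n)$.
\end{theorem}

\begin{proof}
We may take $k=\mc$. Consider a critical system such that $g_1,\ldots,g_m$ generate $G$, and let $A$ be as in Lemma~\ref{lemma:jordan}. There is a set $J$ of at most $\lambda(G/A)$ indices such that the $g_j$ $(j\in J)$ generate $G$ modulo $A$. We have to bound the size of $S=\{1,\ldots,m\}\setminus J$, which we may assume to be non-empty. Set
\[K=\bigcap_{s\in S}H_s,\qquad D=C_0\cap\bigcap_{j\in J}H_j.\]
Then $G=AK$, $D\cap K=\emptyset$, and $g_s\in D$ for all $s\in S$.

If $K\leq H\leq G$, then $A\cap H$ is normal in $G$. The map $a\mapsto aK$ identifies the $G$-module $A/(A\cap K)$ with the set $G/K$. Under this identification, left multiplication becomes an affine action, and $H/K$ becomes a submodule. Let $M_s$ be the submodule corresponding to $\bigcap_{t\in S\setminus\{s\}}H_t$. It meets $H_s/K$ in zero, while $H_s/K$ contains $M_t$ for $t\neq s$. So the sum of the $M_s$ is direct. The set $DK/K$ is an orbit of the subgroup $DD^{-1}$; it avoids $0$ and contains $g_sK\in M_s$. By (\ref{eq:block}) we get a configuration indexed by $S$ for a subgroup $E$ of $G$. After repeated use of (R2), all the $M_s$ are simple $\mz E$-modules, and $M=\bigoplus M_s$ is still a subquotient of $A$. Let $p_s$ be the prime annihilating $M_s$.

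Let $\Omega$ be the set of linear characters of $A$ occurring in $\mc^n$, and let $\chi$ be the permutation character of $E$ on $\Omega$. Evaluation embeds $A$ into the permutation module $(\mz/e\mz)^\Omega$, where $e=|A|$. Hence the $p$-primary component of $M$ has the form $X/Y$, where $Y\subseteq X$ are $E$-stable sublattices of finite index in $\mz^\Omega$, and $pX\subseteq Y$. It is therefore a quotient of $X/pX$, which after extension of scalars is a reduction of $\chi$ modulo $p$. Replace each $M_s$ by $M_s\otimes\overline{\mf}_{p_s}$, keeping the map $z$ and the orbit. Proposition~\ref{prop:config} now yields $|S|\leq c|\Omega|\leq cn$.
\end{proof}

Taking preimages of cosets, we see that the same bound holds for all factor groups of $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear algebraic groups}\label{sec:alggroup}

Set $V=k^n$. Reductive groups are not assumed to be connected, and $H^\circ$ stands for the identity component of $H$. Recall that closed unipotent subgroups are connected, and correspond to Lie algebras of nilpotent matrices via the exponential map. We need three further facts.

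\begin{itemize}
\item[(A1)] A linear algebraic group is the semidirect product of its unipotent radical $U$ and a reductive subgroup $L$, called a Levi subgroup. Every reductive subgroup can be conjugated into $L$ by an element of $U$ (Mostow \cite{mostow}).
\item[(A2)] A linear algebraic group $H$ has a finite subgroup $F$ with $H=FH^\circ$ (Platonov's Lemma, see \cite{bass}).
\item[(A3)] For connected reductive $G$, let $l(G)$ be the maximal length of a chain of connected reductive subgroups. Then $l(G)\leq3\,\rank(G)$, and $l(\GL_n)=2n-1$.
\end{itemize}

Statement (A3) is proved in Theorems 1 and 2 of \cite{bls} for chains of closed connected subgroups in compact groups. To deduce our version, descend a given chain to a subfield of $k$ embeddable into $\mc$, and take maximal compact subgroups.

\begin{lemma}\label{lemma:algebra}
Any generating set of a semisimple unital subalgebra $\mathcal A$ of $\End(V)$ has a subset of size at most $2n-1$ generating $\mathcal A$ as a unital algebra.
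\end{lemma}

\begin{proof}
For a full matrix algebra this is Theorem 1.1 of Blumenthal and First \cite{bf}, which corrects an earlier statement of Laffey. Let $V_1,\ldots,V_t$ be the distinct simple $\mathcal A$-modules. By the case just quoted we can select at most $\sum(2\dim(V_i)-1)\leq2n-t$ generators so that each $V_i$ is simple over the subalgebra $\mathcal B$ they generate. If $V_i$ and $V_j$ $(i\neq j)$ are isomorphic over $\mathcal B$, then the isomorphism is unique up to a scalar, so adding one suitable generator makes them non-isomorphic. After at most $t-1$ such steps the $V_i$ are pairwise non-isomorphic, and then $\mathcal B=\mathcal A$ by the density theorem.
\end{proof}

\begin{lemma}\label{lemma:subspaces}
Let $F_s$ $(s\in S)$ be subgroups of a finite group $F\leq\GL(V)$. There is a subset $J\subseteq S$ of size $O(n)$ such that $F'=F\cap\bigcap_{j\in J}F_j$ has the following property: for all $s\in S$, the groups $F'$ and $F'\cap F_s$ have the same invariant subspaces in $\End(V)$.
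\end{lemma}

\begin{proof}
Set $W=\End(\End(V))$. The invariant subspaces of a finite group $H$ in $\End(V)$ are the images of the idempotents in $W^H$. Add indices to $J$ one at a time, as long as this enlarges $W^{F'}$. It suffices to show that a chain of subgroups of $F$ with pairwise distinct fixed spaces in $W$ has length $O(n)$.

Take $A\leq F$ as in Lemma~\ref{lemma:jordan}. If $H'\leq H$ and $H'A=HA$, then $H=H'(H\cap A)$. If moreover $W^{H'\cap A}=W^{H\cap A}$, then $W^{H'}=W^H$. So at the cost of $\lambda(F/A)$ steps we are reduced to chains of subgroups of $A$.

Diagonalize $A$. Its weights on $W$ are given by the vectors $e_i-e_j+e_{i'}-e_{j'}\in\mz^n$, all of length at most $\sqrt8$. For $B\leq A$, the space $W^B$ is determined by the lattice spanned by those of these vectors that give the trivial character of $B$. Thus we get a strictly increasing chain of lattices. Refine it so that it starts at zero and each step adjoins one of our vectors. At most $n$ steps raise the rank, and each of these multiplies the covolume by at most $\sqrt8$. Every other step divides the covolume by at least $2$. As the covolume of a sublattice of $\mz^n$ in its real span is at least $1$, there are at most $n+3n/2$ steps in total.
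\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every closed subgroup $G$ of $\GL_n(k)$ satisfies
\[\nu(G)+1\leq\kappa(G)\leq\nu(G)+Cn.\]
\end{theorem}

\begin{proof}
Some closed subgroup of $G$ maps onto the vector group $k^{\nu}$, where $\nu=\nu(G)$. If $\nu>0$, the preimages of the hyperplanes $x_1=0,\ldots,x_\nu=0$ and $\sum x_i=1$ give the lower bound.

For the upper bound take a critical system $C_0,H_1,\ldots,H_m$. Since $\nu$ does not increase on passing to subgroups, we may assume that $g_1,\ldots,g_m$ generate a dense subgroup of $G$. We shall select index sets $J_0,\ldots,J_4$, one of size at most $\nu(G)$ and the others of size $O(n)$, such that $C_0$ and the corresponding $H_j$ have empty intersection. By criticality these sets cover $\{1,\ldots,m\}$, and the theorem follows.

{\it Step 1: A common Levi decomposition.} Write $G=LU$ as in (A1), with projection $\pi:G\to L$. The linear span $\mathcal A$ of $L$ is a semisimple algebra generated by the $\pi(g_i)$. By Lemma~\ref{lemma:algebra} it is generated by the $\pi(g_j)$ with $j$ in a set $J_0$ of size less than $2n$. Let $K$ be the closed subgroup generated by $g_j$ $(j\in J_0)$. For any closed subgroup $H$ with $K\leq H\leq G$, the group $\pi(H)$ spans $\mathcal A$. So it acts completely reducibly on $V$ and is reductive; thus $H\cap U$ is the unipotent radical of $H$. Replacing $L$ by a $U$-conjugate, we may assume that $L$ contains a Levi subgroup $K_0$ of $K$. Then $K_0=\pi(K)$ spans $\mathcal A$.

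Given $H$ as above, take a Levi subgroup $R\geq K_0$ of $H$, and $u\in U$ with $uRu^{-1}\leq L$. For $x\in K_0$ we have $uxu^{-1}=\pi(uxu^{-1})=x$. Hence $u$ commutes with $\mathcal A$, and so $R\leq u^{-1}Lu=L$. We have shown that
\begin{equation}\label{eq:levi}
H=(H\cap L)(H\cap U)\quad\mbox{with $H\cap L$ reductive.}
\end{equation}
This applies to all intersections of the groups $H_s$ with $s\in S:=\{1,\ldots,m\}\setminus J_0$.

{\it Step 2: Identity components.} By (\ref{eq:levi}) and (A3) there is a set $J_1\subseteq S$ of size less than $2n$ such that the dimension of $L_1=L\cap\bigcap_{j\in J_1}H_j$ cannot be lowered by intersecting with a further $H_s$. That is, $L_1^\circ\leq H_s$ for all $s\in S$. By (A2), $L_1=FL_1^\circ$ with $F$ finite.

{\it Step 3: Splitting the subgroups.} Apply Lemma~\ref{lemma:subspaces} to the groups $F_s=F\cap H_s$, obtaining $J_2\subseteq S$ and $F'$. Set $G'=G\cap\bigcap_{j\in J_1\cup J_2}H_j$. By (\ref{eq:levi}) we have $G'=L'U'$, where $L'=G'\cap L=F'L_1^\circ$ and $U'=G'\cap U$. Likewise $G'\cap H_s=L'_sU'_s$ for $s\in S$, where $L'_s=L'\cap H_s$ and $U'_s=U'\cap H_s$. The group $U'_s$ is normalized by $L_1^\circ$ and by $F'\cap F_s$. Its Lie algebra is a subspace of $\End(V)$, so it is $F'$-invariant by the choice of $J_2$. Therefore $L'$ normalizes $U'_s$, and $G'\cap H_s$ is the intersection of two closed subgroups:
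\begin{equation}\label{eq:split}
G'\cap H_s=L'U'_s\cap L'_sU'.
\end{equation}

{\it Step 4: The groups $L'U'_s$.} Let $J_3\subseteq S$ be minimal such that the subgroups $U'_j$ $(j\in J_3)$ of $U'$ have the same intersection as all the $U'_s$. For each $j\in J_3$ there is an $x_j\in\mathrm{Lie}(U')$ which lies in $\mathrm{Lie}(U'_i)$ for all $i\in J_3\setminus\{j\}$, but not in $\mathrm{Lie}(U'_j)$. The $x_j$ generate a nilpotent Lie algebra $\mathfrak v$, and no proper subset of them generates $\mathfrak v$. Hence they give a basis of $\mathfrak v/[\mathfrak v,\mathfrak v]$, and $|J_3|\leq\nu(G)$.

{\it Step 5: The groups $L'_sU'$.} The set
\[D=C_0\cap G'\cap\bigcap_{j\in J_0}H_j\cap\bigcap_{j\in J_3}L'U'_j\]
is empty or a coset in $G'$. By (\ref{eq:split}) and the choice of $J_3$, it is disjoint from $\bigcap_{s\in S}L'_sU'$. Each $L'_sU'$ contains the normal subgroup $N=L_1^\circ U'$ of $G'$, so the images of $D$ and of the $L'_sU'$ in $G'/N$ have no common element. Now $G'/N$ is a factor group of $F'$. By Theorem~\ref{thm:finite} there is a set $J_4\subseteq S$ of size $O(n)$ with $D\cap\bigcap_{j\in J_4}L'_jU'=\emptyset$. By (\ref{eq:split}), this last intersection contains the intersection of $C_0$ and the $H_j$ with $j\in J_0\cup\cdots\cup J_4$, which is therefore empty.
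\end{proof}

\begin{remark}
{\rm Combined with Theorem 4.2 in \cite{ds}, this shows that the field of rational invariants on a product of irreducible $G$-varieties is generated by invariants depending on at most $\nu(G)+Cn$ factors.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reductive groups}\label{sec:reductive}

The number $\nu(G)$ can be estimated by the standard device of degenerating to a torus-stable subalgebra. The first formula below is the analogue of a known bound on the number of generators of $p$-subgroups of $\GL_n(\mf_p)$, see \cite{patterson}.

\begin{lemma}\label{lemma:nu}
We have $\nu(\GL_n)=\lfloor n^2/4\rfloor$. If $G$ is connected reductive of rank $r$, then $\nu(G)=\frac14\dim(G)+O(r)$.
\end{lemma}

\begin{proof}
Fix a maximal torus $T$. After conjugation, the Lie algebra $\mathfrak v$ of a unipotent subgroup lies in the sum of the positive root spaces. The closure of the $T$-orbit of $(\mathfrak v,[\mathfrak v,\mathfrak v])$ in a product of Grassmannians contains a fixed point $(\mathfrak v_0,\mathfrak w_0)$, and $[\mathfrak v_0,\mathfrak v_0]\subseteq\mathfrak w_0\subseteq\mathfrak v_0$. The weights of $\mathfrak v_0/\mathfrak w_0$ thus form a set $\Psi$ of $\dim(\mathfrak v/[\mathfrak v,\mathfrak v])$ positive roots, none of which is the sum of two others.

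We use Mantel's Theorem: a triangle-free graph on $n$ vertices has at most $n^2/4$ edges. In type $A_{n-1}$, the roots $e_i-e_j\in\Psi$ are the edges of such a graph. The resulting bound $\lfloor n^2/4\rfloor$ is attained by the abelian unipotent radical of a maximal parabolic subgroup.

In types $B_r$, $C_r$, $D_r$, where the dimension is $2r^2\pm r$, put $e_{-i}=-e_i$, and join $a,b\in\{\pm1,\ldots,\pm r\}$ if $a\neq\pm b$ and one of $\pm(e_a-e_b)$ lies in $\Psi$. This graph is triangle-free, and all but at most $r$ elements of $\Psi$ give two edges each. So $|\Psi|\leq r^2/2+r$. On the other hand, let $h=\lfloor r/2\rfloor$, and grade the Lie algebra by the sum of the first $h$ coordinates of the roots. The $2h(r-h)\geq(r^2-1)/2$ roots $e_i\pm e_j$ $(i\leq h<j)$ have degree one, so they survive in the abelianization of the positive part.

In general, add up these estimates over the irreducible components of the root system. An exceptional component contributes a bounded amount to both $|\Psi|$ and $\dim(G)$, and the centre of $G$ has dimension at most $r$.
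\end{proof}

\begin{corollary}\label{cor:reductive}
For a connected reductive group $G$ of rank $r\geq1$ we have
\[\kappa(G)=\tfrac14\dim(G)+O(r).\]
\end{corollary}

\begin{proof}
The lower estimate follows from Theorem~\ref{thm:main} and Lemma~\ref{lemma:nu}. There is an isogeny $\widetilde G\to G$, where $\widetilde G$ is the direct product of a torus and simply connected simple groups, and $\kappa(G)\leq\kappa(\widetilde G)$. Using natural modules for the classical factors, we find a representation of $\widetilde G$ of dimension $O(r)$ whose kernel $Z$ has order at most $2^r$. So $\kappa(\widetilde G/Z)\leq\frac14\dim(G)+O(r)$, and it suffices to show $\kappa(\widetilde G)\leq\kappa(\widetilde G/Z)+\lambda(Z)$.

Given a critical system in $\widetilde G$, we can intersect at most $\lambda(Z)$ of the $H_i$ to get a subgroup $H$ with $H\cap Z\leq H_i$ for all $i$. The images of $H\cap C_0$ and of the $H\cap H_i$ in $\widetilde G/Z$ then have empty intersection. Hence some $\kappa(\widetilde G/Z)$ or fewer of these sets have empty intersection, as required.
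\end{proof}

\begin{example}\label{example:gln}
{\rm The linear term is present for $\GL_n$ too. Let $a=\lceil n/2\rceil$, $b=n-a$, and consider the group of matrices
\[\left(\begin{array}{cc}\mathrm{diag}(t_1,\ldots,t_a)&(x_{ij})\\0&I_b\end{array}\right).\]
Take in it the $ab$ subgroups $x_{ij}=0$, the $a$ subgroups $t_i+\sum_jx_{ij}=1$, and the coset $t_1\cdots t_a=2$. They have no common element. The identity matrix satisfies all conditions but the last. Changing its entry $t_i$ to $2$, we violate only the condition on the sum of row $i$. Changing in addition $x_{ij}$ to $-1$, we violate only $x_{ij}=0$. So no member can be omitted, and
\[\lfloor(n+1)^2/4\rfloor+1\leq\kappa(\GL_n)\leq\lfloor n^2/4\rfloor+Cn.\]}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Closed orbits in product varieties}\label{sec:closed}

Let a reductive group $G$ act diagonally on a product $X=X_1\times\cdots\times X_m$ of affine $G$-varieties. For $x\in X$ and $I\subseteq\{1,\ldots,m\}$ put $x_I=(x_i)_{i\in I}$. Following \cite{ds}, $\delta(G)$ is the least $d$ such that for every such $X$ and every $x\in X$ with closed orbit, some $x_I$ with $|I|\leq d$ has a closed orbit of dimension $\dim(Gx)$. By Proposition 5.2 in \cite{ds}, this property of $I$ passes to all larger index sets. The number $\sigma(G)$ is the least $d$ such that for every such $X$, any two points separated by a polynomial invariant are separated by one depending on at most $d$ factors.

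We use three standard facts (see \cite{pv}). A point with closed orbit has reductive stabilizer (Matsushima). If $Gv$ is not closed, then for some one-parameter subgroup $\rho$ the limit $\lim_{z\to0}\rho(z)v$ exists and lies outside $Gv$ (Birkes--Richardson). If a torus $S\leq G$ fixes $v$, then $Gv$ is closed if and only if the orbit of $v$ under the centralizer $C_G(S)$ is closed (Luna \cite{luna}).

The next lemma transfers the nerve proof of Helly's Theorem to the spherical building. The contractibility criterion in its proof is well known, see \cite{serre}.

\begin{lemma}\label{lemma:minimalclosed}
Let $G$ be connected reductive, and let $x=(x_1,\ldots,x_m)$ be a tuple of vectors in $G$-modules $V_1,\ldots,V_m$. If $Gx$ is closed, but $Gx_I$ is not closed for any non-empty proper subset $I$, then $m\leq\rank(G)-\rank(G_x)+1$.
\end{lemma}

\begin{proof}
Assume $m\geq2$, and let $S$ be a maximal torus of $G_x$. By Luna's criterion the hypotheses hold for the action of $C_G(S)/S$ on the spaces $V_i^S$, and there the stabilizer of $x$ is finite. So we may assume that $G_x$ is finite. Then $r=\rank(G)\geq1$, since $Gx_1$ is not closed.

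Let $\Delta$ be the spherical building of $G$, central directions included (see \cite{clt}, \cite{bmr}). It is the union of the unit spheres $\Delta_T$ in the real cocharacter spaces of the maximal tori $T$. A non-trivial one-parameter subgroup $\rho$ defines a point $[\rho]$. If $[\rho]\in\Delta_T$, then this point is represented in $T$ by some $u\rho u^{-1}$ with $\lim_{z\to0}\rho(z)u\rho(z)^{-1}=1$. Any two points lie in a common $\Delta_T$. If they are not opposite, they are joined by a unique geodesic, which lies in $\Delta_T$ and depends continuously on the endpoints. A vector $v$ in a $G$-module determines a convex subset $\Delta(v)$: its intersection with $\Delta_T$ is the set where all $T$-weights occurring in $v$ are non-negative. Thus $[\rho]\in\Delta(v)$ if and only if $\lim_{z\to0}\rho(z)v$ exists, and $\Delta(x_I)=\bigcap_{i\in I}\Delta(x_i)$. Cutting each $\Delta_T$ by the kernels of the roots and of the non-zero weights of the $V_i$, we make $\Delta$ into a polyhedral complex of dimension $r-1$ in which the $\Delta(x_i)$ are subcomplexes.

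The set $\Delta(x)$ is empty. Otherwise it would contain a rational point $[\rho]$, and $\lim_{z\to0}\rho(z)x$ would be a point of $Gx$ with infinite stabilizer.

On the other hand, $\Delta(v)$ is contractible if $Gv$ is not closed. Indeed, take $\rho$ with $\lim_{z\to0}\rho(z)v\notin Gv$. Suppose that $\Delta(v)$ contains a point opposite to $[\rho]$. Working in a sphere $\Delta_T$ containing both points, we see that some $u\rho u^{-1}$ as above fixes $v$. Then $\rho(z)v=\rho(z)u\rho(z)^{-1}u^{-1}v$ tends to $u^{-1}v\in Gv$, a contradiction. So $\Delta(v)$ contracts to $[\rho]$ along geodesics.

By the Nerve Theorem (Theorem 10.6 in \cite{bjorner}), the complex $\bigcup_i\Delta(x_i)$ is homotopy equivalent to the boundary of an $(m-1)$-simplex. Its reduced homology in degree $m-2$ is therefore non-zero, whence $m-2\leq r-1$.
\end{proof}

\begin{theorem}\label{thm:delta}
For a reductive group $G$ of rank $r$ we have $\delta(G)\leq r+l(G^\circ)\leq4r$.
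\end{theorem}

\begin{proof}
Passing to $G^\circ$ affects neither the closedness nor the dimension of orbits, and affine $G$-varieties embed as closed subvarieties into $G$-modules. So let $G$ be connected, let the $X_i$ be modules, and let $Gx$ be closed. We use induction on $\dim(G)$. Components of $x$ fixed by $G$ can be discarded; if none remain, take $I=\emptyset$. Otherwise let $I_1$ be a minimal non-empty set with $Gx_{I_1}$ closed. The identity component $H$ of the stabilizer of $x_{I_1}$ is a proper connected reductive subgroup, so $l(H)\leq l(G)-1$. By Lemma~\ref{lemma:minimalclosed}, $|I_1|\leq r-\rank(H)+1$.

For any $G$-module $Y$, the closed subset $Gx_{I_1}\times Y$ is a homogeneous bundle over $Gx_{I_1}$ with fibre $Y$. Hence the $G$-orbit of $(x_{I_1},y)$ is closed if and only if $Hy$ is closed, and it has dimension $\dim(Gx_{I_1})+\dim(Hy)$. So the induction hypothesis applies to $H$ and the remaining components of $x$, and gives a set $I_2$ of size at most $\rank(H)+l(H)$. Then $I=I_1\cup I_2$ has the required properties.
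\end{proof}

\begin{remark}
{\rm The number $r+l(G)$ equals $2r$ for a torus, $3$ for $\SL_2$, and $5$ for $\GL_2$. So the bound is exact in all three cases in which $\delta$ was computed in \cite{ds}.}
\end{remark}

\begin{theorem}\label{thm:sigma}
For a reductive subgroup $G$ of $\GL_n(k)$ we have $\sigma(G)=O(n)$.
\end{theorem}

\begin{proof}
We refine the proof of Lemma 5.10 in \cite{ds}, observing that only a finite group is involved. Since every orbit closure contains a closed orbit, it is enough to separate points $x,y$ with distinct closed orbits, say with $\dim(Gx)\geq\dim(Gy)$. Choose $I$ for $x$ by Theorem~\ref{thm:delta}, so $|I|\leq4n$. For $J\supseteq I$, the orbit $Gx_J$ is closed and has dimension at least $\dim(Gy_J)$. If it differs from $Gy_J$, then it is disjoint from the closure of $Gy_J$, and an invariant separates $x_J$ from $y_J$.

Thus we may assume $x_I=y_I$. Let $H$ be the stabilizer of $x_I$; then $H^\circ$ fixes $x$. The sets $\{h\in H\mid hx_i=y_i\}$ have no common element, and each is empty or a coset of a subgroup containing $H^\circ$. By (A2) and Theorem~\ref{thm:finite}, $\kappa(H/H^\circ)=O(n)$. So adding $O(n)$ indices to $I$ we get a set $J$ with $Gx_J\neq Gy_J$.
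\end{proof}

The order of this bound is optimal, since $\SL_n$ has a non-constant invariant of $n$ vectors in $k^n$, but none of fewer vectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lie groups}\label{sec:lie}

For compact groups, whose Helly dimension is finite by Theorem 7.3 in \cite{ds}, no quadratic term occurs.

\begin{theorem}\label{thm:compact}
For a closed subgroup $G$ of the unitary group $\mathrm U(n)$, with its usual topology, we have $\kappa(G)=O(n)$.
\end{theorem}

\begin{proof}
Take a critical system. Chains of closed connected subgroups of $\mathrm U(n)$ have length at most $2n-1$ by \cite{bls}. So the intersection $H$ of at most $2n-1$ suitable $H_i$ satisfies $H^\circ\leq H_i$ for all $i$. The images of $H\cap C_0$ and of the $H\cap H_i$ in $H/H^\circ$ have empty intersection, hence $m+1\leq2n-1+\kappa(H/H^\circ)$. By Lemma 7.2 in \cite{ds}, $H/H^\circ$ is a factor group of a finite subgroup of $H$, and Theorem~\ref{thm:finite} completes the proof.
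\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
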